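\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newenvironment{appl}[1]{\par\medskip\noindent\textbf{#1.}\ }{\par\medskip}
\renewcommand{\labelenumi}{(\alph{enumi})}
\newcommand{\Wills}{\mathcal{W}}

\title{\scshape The reach of regret-free agenda-setting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A committee settles connected issues by majority vote, in an order chosen by a chair who does not know how its members will vote. Curello and Sinander (2023) showed that if the task is to rank alternatives, then the chair has a \emph{regret-free} strategy: one whose outcome she could never have unambiguously improved by knowing the votes in advance. We determine exactly which collective decision problems give every chair such a strategy. They are the \emph{amendable} ones, in which the passage between any two neighbouring decisions is entailed by a single vote. In every problem, the regret-free strategies are precisely those that amend a draft one step at a time. For ranking, we also find all the partial orders under which a chair with indifferences has a regret-free strategy, and show that no strategy is regret-free against sophisticated voters once there are three alternatives.
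\end{abstract}

\section{Introduction}\label{sec:intro}

Committees rarely settle a complicated matter with one vote. A council builds its budget project by project, a faculty fills its posts candidate by candidate, and a board fixes its priorities by comparing them in pairs. The separate questions are connected, since money or a post can be given only once, and priorities must be consistent. Early votes therefore pre-empt later ones, which gives influence to whoever decides the order of business.

To use that influence well, a chair would seem to need a forecast of the votes. Curello and Sinander (2023), henceforth CS, discovered that she does not if the committee's task is to rank a set of alternatives. Their main theorem says that insertion sort is \emph{regret-free}: however the committee turns out to vote, no other agenda would have produced a ranking that the chair finds unambiguously better.

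That theorem concerns one particular task, a chair who has a strict preference on every pair, and voters whose ballots do not respond to the agenda. We remove each of these three hypotheses in turn.

Our main result removes the first. We let the committee face any finite collection of yes-or-no issues, subject to any constraints whatever. Call two feasible decisions \emph{neighbours} if no feasible compromise lies between them. Call the problem \emph{amendable} if, whenever we pass from a decision to a neighbour, one of the changes made logically entails all the others. We prove that every chair has a regret-free strategy if and only if the problem is amendable. The answer is the same for committees of every odd size from three upward.

Ranking is amendable, so the existence theorem of CS is a special case. Budgeting is also amendable, as are choosing a scoring formula and filling a single post. Other problems that look much the same are not. Every chair can avoid regret when her committee appoints \emph{at most} two of four candidates, but none can when it appoints \emph{exactly} two. Every chair can avoid regret if pairs of alternatives may be left unranked, but none can if the ranking must be complete and may contain ties.

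We next show that there is only one way to avoid regret, whatever the problem. The chair keeps a draft, which begins as her ideal decision. Each vote concerns one amendment to the draft, which must leave it feasible, and the draft changes only if the amendment carries. For rankings, this means always offering two alternatives that are adjacent in the draft.

We then return to ranking and drop the other two hypotheses. If the chair's preference is a partial order, then apart from four small cases, she has a regret-free strategy exactly when she cares about nothing or each alternative is incomparable to at most one other. Finally, CS name fixed voting as the chief limitation of their analysis. We show that it cannot be dispensed with: against sophisticated voters, no strategy is regret-free if there are three or more alternatives.

\subsection{Related literature}

The closest work is CS, from which we take the notions of alignment, regret-freeness and efficiency. Our Theorem~\ref{thm:exist} extends their existence theorem to its largest domain among problems made of binary issues. Our Theorem~\ref{thm:charac} extends their equivalence between regret-freeness and efficiency to all such problems, and supplies a general counterpart of their description of regret-free behaviour by the avoidance of errors. Insertion into a ranking according to majority comparisons appeared earlier in the `local Kemenization' of Dwork, Kumar, Naor and Sivakumar (2001), which departs from an initial ranking only where the majority does.

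Our environment is that of judgment aggregation. The dependence of sequential majority voting on the order of issues was studied by List (2004) and Dietrich and List (2007). Nehring, Pivato and Puppe (2014) identified the decisions that some order can produce; Lemma~\ref{lem:reach} is their result. Nehring, Pivato and Puppe (2016) ask whether an order can be designed to respect unanimous opinions. Our question is instead whether an uninformed and self-interested chair can match an informed one.

The language of betweenness and medians comes from Nehring and Puppe (2007), and the neighbour relation was used by Duddy and Piggins (2012). Amendability weakens the \emph{well-gradedness} of Doignon and Falmagne (1997), which amounts to requiring that neighbours differ on just one issue.

Sophisticated voting goes back to Farquharson (1969) and McKelvey and Niemi (1978). Its effect on a three-cycle, which drives Theorem~\ref{thm:strategic}, is familiar from the choice of a single alternative (Miller, 1977). Ali, Bernheim, Bloedel and Console Battilana (2023) show that an \emph{informed} agenda-setter can be very powerful even against sophisticated voters.

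\subsection{Roadmap}

We introduce three applications in \S\ref{sec:appl} and the model in \S\ref{sec:env}. In \S\ref{sec:exist} we determine when regret-free strategies exist (Theorem~\ref{thm:exist}), and in \S\ref{sec:charac} we characterise them (Theorem~\ref{thm:charac}). We treat indifferences in \S\ref{sec:indiff} (Theorem~\ref{thm:partial}) and sophisticated voters in \S\ref{sec:strategic} (Theorem~\ref{thm:strategic}). The two longer proofs are in the appendices.

\section{Three applications}\label{sec:appl}

\begin{appl}{Ranking}
The committee must put $n$ alternatives in a strict order. There is one issue for each pair, namely which of the two goes higher. This is the problem of CS. In practice there are often further constraints. Some precedences may be fixed in advance, or the ranking may have to come from a formula that weights the alternatives' attributes.
\end{appl}

\begin{appl}{Budgeting}
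There is one issue for each of several projects, namely whether to undertake it. Some sets of projects are feasible and others are not, because of cost, capacity or incompatibility. Any subset of a feasible set is feasible.
\end{appl}

\begin{appl}{Appointments}
There is one issue for each of $n$ candidates, namely whether to appoint her. Exactly $k$ posts must be filled, where $1\le k\le n-1$.
\end{appl}

\section{Environment}\label{sec:env}

There are finitely many \emph{issues}, each with two opposite \emph{positions} $p$ and $\neg p$. A \emph{view} is a set consisting of one position on each issue. A \emph{problem} is a non-empty set $\Omega$ of views, which we call \emph{decisions}.

A position $p$ \emph{entails} a position $q$ iff every decision containing $p$ contains $q$. In particular, $p$ entails itself. A view $z$ is \emph{between} views $x$ and $y$ iff $x\cap y\subseteq z$. The \emph{median} $m(x,y,z)$ of three views consists of the positions that belong to at least two of them; it is between any two of the three.

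\subsection{Interaction}

A \emph{history} $h$ lists the positions that have won the votes held so far. We also treat $h$ as a set, and write $\Omega(h)$ for the set of decisions that contain it. An issue is \emph{open} at $h$ iff each of its positions belongs to some member of $\Omega(h)$.

In each period the chair offers an open issue for a vote, and the winning position is added to the history. A history is \emph{terminal} when no issue is open, so that just one decision remains. A \emph{strategy} assigns an open issue to each non-terminal history.

\subsection{The majority will}

The \emph{majority will} is a view $W$, recording which position wins on each issue if that issue is offered. It need not be a decision. A strategy and a majority will generate a terminal history, whose remaining decision is the \emph{outcome}.

The chair knows only that $W$ belongs to a set $\Wills$ of views. We assume two things about this set:
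\begin{itemize}
\item[(W1)] If $p\in W\in\Wills$ and $p$ entails $q$, then $q\in W$.
\item[(W2)] $m(x,y,z)\in\Wills$ for all $x,y,z\in\Omega$. In particular, $\Omega\subseteq\Wills$.
\end{itemize}
Both hold if there is an odd number $I\ge3$ of voters, each of whom votes according to some decision that is unknown to the chair. For (W1), whoever supports $p$ supports $q$. For (W2), let $(I-1)/2$ voters hold $x$, as many hold $y$, and one hold $z$. It makes no difference whether the chair knows $I$.

The \emph{path} of a strategy consists of the histories that it generates under some $W\in\Wills$. A history on the path is generated by every view that contains it. Since $\Omega\subseteq\Wills$, both results of any vote offered on the path are again on the path.

\subsection{Reachable decisions}

A decision is \emph{$W$-reachable} iff it is the outcome of some strategy under $W$. These are the decisions among which an informed chair could choose.

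\begin{lemma}[Nehring, Pivato and Puppe, 2014]\label{lem:reach}
A decision $x$ is $W$-reachable iff no other decision is between $x$ and $W$.
\end{lemma}

\begin{proof}
If $x$ is the outcome under $W$, then the terminal history is contained in $x\cap W$, so $x$ is the only decision containing $x\cap W$. Conversely, suppose that it is the only one. Let the chair offer open issues on which $x$ and $W$ agree for as long as there are any. Then $x$ is never eliminated, and at the end every remaining decision contains $x\cap W$.
\end{proof}

\subsection{The chair's preferences}

The chair has an \emph{ideal} decision $a\in\Omega$. The \emph{concessions} of a view $x$ are the positions in $C(x):=x\setminus a$. We say that $x$ is \emph{more aligned} than $y$ iff $C(x)\subseteq C(y)$, and \emph{strictly} so iff the inclusion is strict. A view is determined by its concessions, and
\begin{equation}\label{eq:between}
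z\text{ is between }x\text{ and }y\quad\text{iff}\quad C(x)\cap C(y)\subseteq C(z)\subseteq C(x)\cup C(y).
\end{equation}

\subsection{Regret-free strategies}

A decision is \emph{$W$-unimprovable} iff no $W$-reachable decision is strictly more aligned.

\begin{definition}
A strategy is \emph{regret-free} iff its outcome under each $W\in\Wills$ is $W$-unimprovable.
\end{definition}

\begin{appl}{Ranking (continued)}
Here a view is a tournament, and an issue is open iff transitivity has not yet ranked the pair. No position entails any other, so (W1) is vacuous. Taking $\Wills$ to be the set of all tournaments gives exactly the model of CS. We may also take it to be the much smaller set of majority wills of three transitive voters.
\end{appl}

\section{Existence of regret-free strategies}\label{sec:exist}

We first relate regret to efficiency (\S\ref{sec:eff}), and describe a way of being efficient (\S\ref{sec:redraft}). We then identify the problems in which regret can always be avoided (\S\ref{sec:amendable}), and return to the applications (\S\ref{sec:which}).

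\subsection{Efficiency}\label{sec:eff}

Following CS, call a decision $x$ \emph{$W$-efficient} iff it contains every position on which the chair and the majority agree. Equivalently, $C(x)\subseteq C(W)$. A strategy is \emph{efficient} iff its outcome under each $W\in\Wills$ is $W$-efficient. The first part of the next lemma generalises Lemma~1 of CS.

\begin{lemma}\label{lem:eff}
Let $x$ be a decision and $W$ a view.
\begin{enumerate}
\item If $C(x)\subseteq C(W)$, then $x$ is $W$-unimprovable.
\item If $C(W)\subsetneq C(x)$, then $x$ is not $W$-unimprovable.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), let $y$ be a decision with $C(y)\subsetneq C(x)$. By \eqref{eq:between}, $x$ is between $y$ and $W$. So $y$ is not $W$-reachable, by Lemma~\ref{lem:reach}.

For (b), consider the decisions $y$ with $C(y)\subseteq C(W)$, of which $a$ is one, and choose one for which $C(y)$ is maximal. By \eqref{eq:between}, no other decision is between $y$ and $W$. So $y$ is $W$-reachable, and it is strictly more aligned than $x$.
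\end{proof}

\subsection{Redrafting}\label{sec:redraft}

The \emph{draft} at a history $h$ is the member of $\Omega(h)$ that is more aligned than all the others, if there is one. The draft at the empty history is $a$, and the draft at a terminal history is the outcome.

Suppose that $d$ is the draft at $h$, and let $p\notin d$ be a position on an open issue. Write $d[p]$ for the view obtained from $d$ by adopting every position that $p$ entails, each in place of its opposite. This is well defined: since $p$ belongs to some decision, it does not entail two opposite positions. We call $p$ an \emph{amendment} at $h$ iff $d[p]$ is a decision.

\begin{definition}
A strategy is a \emph{redrafting strategy} iff at every non-terminal history on its path, there is a draft and the issue offered is that of an amendment.
\end{definition}

\begin{lemma}\label{lem:redraft}
Let $d$ be the draft at a history $h$.
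\begin{enumerate}
\item If $p$ is an amendment at $h$, then $d$ is the draft at $(h,\neg p)$ and $d[p]$ is the draft at $(h,p)$.
\item If $d$ is $W$-efficient for some $W\in\Wills$, and the chair offers only amendments from $h$ onward, then the outcome under $W$ is $W$-efficient.
\end{enumerate}
In particular, every redrafting strategy is efficient.
\end{lemma}

\begin{proof}
The first claim in (a) holds because $d\in\Omega(h,\neg p)\subseteq\Omega(h)$. For the second, the issue is open, so some decision contains both $h$ and $p$. Thus $p$ does not entail the opposite of any position in $h$, and so $d[p]\in\Omega(h,p)$. Each concession of $d[p]$ is either a concession of $d$ or entailed by $p$. Either way, it belongs to every member of $\Omega(h,p)$.

For (b), the draft changes only when an amendment $p\in W$ carries. Any new concession is entailed by $p$, so belongs to $W$ by (W1). Hence every later draft is $W$-efficient, including the last.
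\end{proof}

\subsection{Amendable problems}\label{sec:amendable}

Two distinct decisions are \emph{neighbours} iff no third decision is between them.

\begin{definition}
A problem is \emph{amendable} iff for every ordered pair $(x,y)$ of neighbours, some position in $y\setminus x$ entails every position in $y\setminus x$.
\end{definition}

In an amendable problem, the chair never runs out of amendments:

\begin{lemma}\label{lem:available}
Let the problem be amendable, let $d$ be the draft at $h$, and let $x\in\Omega(h)\setminus\{d\}$. Then $x$ contains an amendment at $h$.
\end{lemma}

\begin{proof}
Among the decisions other than $d$ that are between $d$ and $x$, choose $y$ with $y\setminus d$ minimal. Any decision between $d$ and $y$ is also between $d$ and $x$, so $d$ and $y$ are neighbours. Hence some $p\in y\setminus d$ entails all of $y\setminus d$. As $y$ contains everything that $p$ entails, $d[p]=y$. Finally, $p\in x$ and $\neg p\in d$, so the issue is open.
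\end{proof}

\begin{theorem}\label{thm:exist}
For any problem, the following are equivalent:
\begin{enumerate}
\item The problem is amendable.
\item Whatever her ideal, the chair has a regret-free strategy.
\item Whatever her ideal, the chair has a strategy that attains it under every $W\in\Wills$ for which it is $W$-reachable.
\end{enumerate}
\end{theorem}

So when amendability fails, regret takes its sharpest form. There is a chair who, whatever she does, sometimes misses her ideal decision although it was there to be had.

\begin{proof}
\emph{(a) implies (b):} There is a draft at the empty history. By Lemmata~\ref{lem:redraft}(a) and~\ref{lem:available}, the chair can offer an amendment at every non-terminal history that she reaches. The resulting strategy is efficient by Lemma~\ref{lem:redraft}, and so regret-free by Lemma~\ref{lem:eff}(a).

\emph{(b) implies (c):} If the ideal is $W$-reachable, then no other decision is $W$-unimprovable.

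\emph{(c) implies (a):} Let $x$ and $y$ be neighbours, and take a strategy as in (c) for the ideal $x$. Under the majority will $y$, the decision $y$ is never eliminated, so at some point a position in $y\setminus x$ wins a vote. Let $p$ be the first to do so, and let $h\subseteq x\cap y$ be the preceding history.

Suppose that $p$ fails to entail some $q\in y\setminus x$. Choose a decision $z$ containing $p$ and $\neg q$, and let $W:=m(x,y,z)$, which is in $\Wills$ by (W2). Since $W$ contains $h$ and $p$, the outcome under $W$ contains $p$, and so is not $x$.

On the other hand, $x\cap y\subseteq x\cap W$, so any decision between $x$ and $W$ is either $x$ or $y$. It cannot be $y$, because $\neg q\in x\cap W$. Thus $x$ is $W$-reachable by Lemma~\ref{lem:reach}, contradicting (c).
\end{proof}

\subsection{Which problems are amendable?}\label{sec:which}

Call a problem \emph{spatial} iff it arises as follows. There is a non-empty open convex set $\Theta\subseteq\mathbf{R}^r$. Each issue is associated with a hyperplane, and its positions are the two open half-spaces. A decision is a view whose half-spaces have a common point in $\Theta$.

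\begin{proposition}\label{prop:spatial}
Every spatial problem is amendable.
\end{proposition}

\begin{proof}
Let $x$ and $y$ be neighbours. Each is realised on a non-empty open subset of $\Theta$. Fix a point realising $x$. The lines through it that meet the intersection of two distinct hyperplanes are contained in a finite union of proper affine subspaces. We may therefore join it to a point realising $y$ by a segment that crosses distinct hyperplanes at distinct points.

The decision realised just after the first crossing differs from $x$ and is between $x$ and $y$, so it is $y$. Hence all the positions in $y\setminus x$ are the same half-space, and they entail one another.
\end{proof}

\begin{appl}{Ranking (continued)}
The problem of CS is spatial, with $\Theta=\mathbf{R}^n$ and hyperplanes $\theta_u=\theta_v$. Fixing some precedences in advance merely shrinks $\Theta$. Suppose instead that alternatives have distinct attribute vectors $\xi_u$, and must be ranked by $\theta\cdot\xi_u$ for some positive weights $\theta$. This too is spatial, as is the problem of ranking lotteries consistently with expected utility. In all these cases, every chair has a regret-free strategy.

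The same holds if the committee may adopt any strict partial order, there being one issue `is $u$ above $v$?' for each ordered pair. Let $x$ and $y$ be neighbours, labelled so that the order $x$ is not contained in the order $y$. By transitivity, some covering pair of $x$ is missing from $y$. Deleting it from $x$ leaves a partial order between $x$ and $y$, which must be $y$. So neighbours differ on just one issue, as is well known (Doignon and Falmagne, 1997).
\end{appl}

\begin{appl}{Budgeting (continued)}
Of two neighbours, one undertakes a project that the other does not. Dropping that project gives a decision between the two, which must be the other. So neighbours differ on just one issue, and the problem is amendable.
\end{appl}

\begin{appl}{Appointments (continued)}
A neighbour is obtained by replacing one appointee $u$ by another candidate $v$. Appointing $v$ entails rejecting $u$ iff $k=1$, and rejecting $u$ entails appointing $v$ iff $k=n-1$. So the problem is amendable iff $k\in\{1,n-1\}$.
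\end{appl}

\begin{example}
Two of the candidates $1,2,3,4$ are to be appointed, and the chair wants $\{1,2\}$. If she starts with candidate $1$, the three voters may want $\{1,2\}$, $\{2,3\}$ and $\{2,4\}$. Then $1$ is rejected, although votes on $2$, $3$ and $4$ would have forced her appointment. If the chair starts with candidate $3$, the voters may want $\{1,2\}$, $\{1,3\}$ and $\{2,3\}$. Then $3$ is appointed, although votes on $1$ and $2$ would have filled the posts. Starting with $2$ or $4$ fails in the same way.
\end{example}

\section{Properties of regret-free strategies}\label{sec:charac}

Redrafting is one way of avoiding regret. It is in fact the only way, for every chair and in every problem, amendable or not.

\begin{theorem}\label{thm:charac}
Fix any problem and any ideal. For a strategy, the following are equivalent:
\begin{enumerate}
\item It is regret-free.
\item It is efficient.
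\item It is a redrafting strategy.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemmata~\ref{lem:redraft} and~\ref{lem:eff}(a), (c) implies (b) and (b) implies (a). So fix a regret-free strategy. We show by backward induction that each history $h$ on its path has a draft, and that an amendment is offered at $h$ unless it is terminal.

This is clear for terminal histories. Otherwise, let $p$ and $\neg p$ be the positions on the issue offered, where $\neg p\in a$. By induction there are drafts $d$ at $(h,\neg p)$ and $e$ at $(h,p)$.

\emph{Step 1: $d$ is the draft at $h$.} It suffices to show that $C(d)\subseteq C(e)$. If not, then $W:=m(a,d,e)\in\Wills$ satisfies
\[
C(W)=C(d)\cap C(e)\subsetneq C(d).
\]
Now $W$ contains $h$, because $d$ and $e$ do, and it contains $\neg p$, because $a$ and $d$ do. So the outcome $x$ under $W$ belongs to $\Omega(h,\neg p)$. Thus $C(W)\subsetneq C(d)\subseteq C(x)$, which contradicts regret-freeness by Lemma~\ref{lem:eff}(b).

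\emph{Step 2: $d[p]=e$.} Since $e$ contains everything that $p$ entails, it suffices to show that $p$ entails each $q\in e\setminus d$. Such a $q$ belongs to $C(e)$, as otherwise $\neg q\in C(d)\subseteq e$.

Suppose that some decision $z$ contains $p$ and $\neg q$, and let $W:=m(d,e,z)\in\Wills$. By \eqref{eq:between} and Step~1, $C(W)\subseteq C(e)$. The inclusion is strict, since $q\notin W$. As $W$ contains $h$ and $p$, the outcome $x$ under $W$ belongs to $\Omega(h,p)$. Thus $C(W)\subsetneq C(e)\subseteq C(x)$, again contradicting Lemma~\ref{lem:eff}(b).
\end{proof}

Condition (c) does not mention $\Wills$. So within the limits set by (W1) and (W2), information about the committee never makes an additional strategy regret-free. The theorem also decides existence for a \emph{given} chair in a problem that is not amendable: she needs an amendment after either result of which she can go on redrafting to the end.

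\begin{appl}{Ranking (continued)}
In the problem of CS, $d[p]$ reverses a single pair, so it is a ranking iff that pair is adjacent in $d$. The regret-free strategies are therefore exactly the following. Begin with the chair's own ranking as the draft. Offer any unranked pair that is adjacent in the draft, swap the two if the lower one wins, and repeat. Insertion sort is one such strategy. No other strategy is regret-free even if the committee is known to consist of three transitive voters.

Now let $n\ge3$, and let the committee adopt any complete ranking with ties, the issues being `is $u$ strictly above $v$?'. The only entailments between distinct positions say that if $u$ is above $v$, then $v$ is not above $u$. Let $o$ be the decision that ties all the alternatives. A view with exactly one strict comparison is not a decision, so no amendment leads either to $o$ or away from it. A chair with ideal $o$ thus has no amendment to offer. Any other chair would have to arrive at the draft $o$ when $W=o$. So no chair has a regret-free strategy.
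\end{appl}

\begin{appl}{Appointments (continued)}
If $2\le k\le n-2$, then no position entails another, so $d[p]$ always appoints $k\pm1$ candidates. There are no amendments, and no chair has a regret-free strategy.
\end{appl}

For ranking, CS show that efficiency is the only restriction that regret-freeness places on reachable outcomes (their Proposition~1). This too holds for all amendable problems.

\begin{proposition}
In an amendable problem, if $W\in\Wills$ and $x$ is $W$-reachable and $W$-efficient, then $x$ is the outcome under $W$ of some regret-free strategy.
\end{proposition}

\begin{proof}
Take a redrafting strategy that offers an amendment $p\in x$ whenever $x\in\Omega(h)$ and the draft $d$ differs from $x$; Lemma~\ref{lem:available} permits this. Since $C(d)\subseteq C(x)$, we have $p\in x\setminus d\subseteq C(x)\subseteq W$. So under $W$ each such amendment carries, until the draft is $x$. The outcome $y$ then satisfies $C(x)\subseteq C(y)\subseteq C(W)$, whence $y=x$ by \eqref{eq:between} and Lemma~\ref{lem:reach}.
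\end{proof}

\section{Indifferences}\label{sec:indiff}

For the rest of the paper we consider the ranking problem of CS, with $n$ alternatives. In this section the chair's preference $\succ$ is an arbitrary strict partial order. Each relation $u\succ v$ is a \emph{wish}, which a ranking \emph{grants} by putting $u$ above $v$, and otherwise \emph{denies}. The chair does not care how incomparable pairs are ranked.

One ranking is strictly more aligned than another iff it grants all the wishes that the other grants, and at least one more. Unimprovability and regret-freeness are then defined as before. If $\succ$ is total, nothing has changed.

One might expect a chair with fewer wishes to be easier to satisfy. But she is still guaranteed nothing by breaking her indifferences arbitrarily, because an informed chair can use the pairs that she does not care about to obtain those that she does.

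\begin{theorem}\label{thm:partial}
A chair with partial order $\succ$ has a regret-free strategy iff at least one of the following holds:
\begin{enumerate}
\item She has no wishes.
\item Each alternative is incomparable to at most one other.
\item $n\le4$ and $\succ$ is a disjoint union of chains.
\end{enumerate}
\end{theorem}

The proof is in appendix~\ref{app:partial}. In case (b), the chair lets the committee break her ties and then redrafts. Case (c) adds just four orders, whose chains have sizes $2+1$, $2+1+1$, $3+1$ and $2+2$. For every order not listed, each strategy sometimes denies a wish when \emph{all} the wishes could have been granted, even with three transitive voters.

For example, a chair who sorts the alternatives into two or more indifference classes has a regret-free strategy iff no class has more than two members. A chair with a single wish has one iff $n\le4$.

\section{Sophisticated voters}\label{sec:strategic}

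Let the chair's preference be total again, but suppose that the voters look ahead. There is an odd number $I\ge3$ of them, and they know each other's preferences and the chair's strategy. At each vote, they compare the rankings to which the two results would eventually lead, and the result preferred by a majority prevails. Backward induction then yields a unique \emph{sophisticated outcome}. A strategy \emph{suffers regret} at a profile of voters' preferences iff some other strategy has a strictly more aligned sophisticated outcome at that profile.

Voters now need preferences over rankings. A negative result is strongest if these are restricted, so we take them to be \emph{lexicographic}. Each voter has a strict order over alternatives, and compares two rankings by the first place at which they differ. Such a voter always prefers a ranking that is more aligned with her own order. She also maximises expected utility if the ranking is the order in which a job is offered, and each candidate independently declines with a small enough positive probability.

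\begin{theorem}\label{thm:strategic}
For any $n\ge3$, any odd $I\ge3$ and any total preference of the chair, there are two profiles of lexicographic voters such that every strategy suffers regret at one of them.
\end{theorem}

The proof is in appendix~\ref{app:strategic}. With three alternatives in a majority cycle, whichever of the first pair offered would lose a sincere vote ends up on top. The chair has to choose that pair before she knows which way the cycle runs. With two alternatives she has no choice to make, so the bound on $n$ is exact.

\section{Concluding remarks}

Under fixed voting, the power of an uninformed chair comes from being able to give way one vote at a time, so that she never concedes anything that the majority does not want. Transitivity matters only because it allows this. Whoever designs a committee's procedure can remove the guarantee by small changes, such as requiring that all posts be filled.

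Some questions remain. We have assumed that the chair's wishes can all be granted together, which excludes cyclic preferences. Theorem~\ref{thm:partial} classifies indifferences for ranking, but not for other problems. And Theorem~\ref{thm:strategic} leaves room for regret-free strategies when the preferences of sophisticated voters are known to lie in a narrower domain.

\appendix
\section*{Appendices}

\section{Proof of Theorem~\ref{thm:partial} (\S\ref{sec:indiff})}\label{app:partial}

We write rankings from top to bottom, and say that $u$ \emph{beats} $v$ if the majority will prefers $u$ to $v$. A ranking is \emph{perfect} iff it grants every wish. We shall repeatedly use the following fact (CS, Observation~1):
\begin{itemize}
\item[(R)] A ranking is reachable iff each alternative beats the one directly below it.
\end{itemize}
It implies that if every alternative outside a set $B$ beats every member of $B$, then $B$ is at the bottom of every reachable ranking.

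\subsection{Sufficiency}

The arguments here hold for every tournament $W$. Where we stop describing a strategy, it may continue in any way. Case (a) is trivial.

\medskip\noindent\emph{Case (b).} If $u$ and $v$ are incomparable, then every other alternative is comparable to both, and by transitivity is either better than both or worse than both. So any way of ordering the incomparable pairs extends $\succ$ to a ranking.

The chair first offers each incomparable pair; these pairs are disjoint, so all are open. Let $a$ be the extension of $\succ$ given by the results. With $a$ treated as the ideal, $a$ is the current draft. The chair now redrafts. By Lemmata~\ref{lem:redraft} and~\ref{lem:available}, the outcome $R$ is $W$-efficient for the ideal $a$.

Let $R'$ be reachable and grant every wish that $R$ grants. Suppose that $u$ is directly above $v$ in $R'$, so that $u$ beats $v$. If $v\succ u$, then $R'$ denies this wish, and hence so does $R$. Otherwise $u$ is above $v$ in $a$, and hence in $R$ by efficiency. Either way $R$ puts $u$ above $v$. Thus $R'=R$, and $R$ is unimprovable.

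\medskip\noindent\emph{Case (c), chains $2+1$ and $2+1+1$.} Let the only wish be $1\succ2$. If there are two other alternatives, rank them by a vote. Then pit $1$ against the other alternatives from the top down, until it wins or has faced them all. Let $B$ consist of $1$ and the alternatives now ranked below it. Pit $2$ against the members of $B$ from the bottom up, until it loses or has faced them all.

If $2$ loses a vote, the wish is granted. If not, then every alternative outside $B$ has beaten every member of $B$, so no reachable ranking grants the wish.

\medskip\noindent\emph{Case (c), chains $3+1$.} Let $1\succ2\succ3$, and call the fourth alternative $w$. First offer $w,2$. By the symmetry that reverses all orders, we may suppose that $w$ wins. Next offer $w,1$.

Suppose that $1$ wins. Pit $3$ against $2$, $w$ and $1$ in turn, until it loses. If it loses to $2$, the outcome is perfect. If it never loses, then it tops every reachable ranking, and the outcome grants the remaining wish $1\succ2$. Otherwise only $2\succ3$ is denied. In that event no perfect ranking is reachable, since it would have $3$ or $w$ directly below $2$, and both beat $2$.

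Suppose instead that $w$ wins, so that $w$ beats $1$ and $2$. Nothing has been ranked above $w$, so the chair may rank $\{1,2,3\}$ by a redrafting strategy for that three-alternative problem. Let $Q$ be the resulting efficient ranking. Take a reachable ranking $R'$ that grants every wish that $Q$ grants, and let $Q'$ be its restriction to $\{1,2,3\}$.

Let $u$ be directly above $v$ in $Q'$. If $v\succ u$, then $Q$ also denies this wish. If $u\succ v$, then $u\ne3$, so $w$ beats $u$ and is not directly below $u$ in $R'$. Hence $v$ is directly below $u$ in $R'$, so $u$ beats $v$, and $Q$ puts $u$ above $v$ by efficiency. Thus $Q'=Q$, and the outcome is unimprovable.

\medskip\noindent\emph{Case (c), chains $2+2$.} Let the wishes be $1\succ2$ and $3\succ4$. First offer $1,3$; by symmetry, suppose that $1$ wins. Next offer $2,4$.

Suppose that $2$ wins. Offer $2,3$. If $3$ wins, the outcome $1324$ is perfect. If $2$ wins, offer both $1,2$ and $3,4$. The wish $1\succ2$ is then denied only if $2$ beats all the other alternatives, and $3\succ4$ only if all the others beat $3$. So any wish denied is denied by every reachable ranking.

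Suppose instead that $4$ wins. Offer $3,4$. If $3$ wins, the outcome $1342$ is perfect. If $4$ wins, offer $1,4$, and distinguish two possibilities.
\begin{itemize}
\item If $1$ wins, then only $3\succ4$ is denied. A reachable ranking granting that wish must have $2$ directly below $3$ and $1$ directly above $4$. It is therefore $3214$, which is not perfect.
\item If $4$ wins, then it tops every reachable ranking, so $3\succ4$ cannot be granted. Pit $2$ against $3$ and then $1$, until it loses. If it loses a vote, then $1\succ2$ is granted. If not, then both $2$ and $4$ beat both $1$ and $3$, so $1\succ2$ cannot be granted. \qed
\end{itemize}

\subsection{Necessity}

We need two standard facts about any partial order $\succ$.
\begin{itemize}
\item[(E)] A ranking of a subset that respects $\succ$ extends to a perfect ranking.
\item[(S)] If $u,v,w$ are distinct and $w$ is incomparable to $u$, then some perfect ranking puts $w$ between $u$ and $v$.
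\end{itemize}
For (E), a shortest cycle in the union of the two transitive relations would alternate between them, and so would lie within the subset, which is impossible. An acyclic relation extends to a ranking. For (S), apply (E) to the order $v,w,u$ if $v\succ u$ or $v\succ w$, and to the order $u,w,v$ otherwise.

Call a perfect ranking $L=u_1\cdots u_n$ \emph{linked} iff for each $s\in\{2,\dots,n\}$, there are $i<s\le j$ with $u_i\succ u_j$. Let $W_L$ be the tournament in which $u_i$ beats $u_{i+1}$ for each $i<n$, and $u_j$ beats $u_i$ whenever $j\ge i+2$.

\begin{lemma}\label{lem:linked}
Let $L$ be linked. Then $W_L\in\Wills$, and $L$ is the only perfect $W_L$-reachable ranking. Consequently, under $W_L$ a regret-free strategy offers only pairs that are adjacent in $L$.
\end{lemma}

\begin{proof}
Obtain $L'$ from the reverse of $L$ by swapping $u_i$ with $u_{i+1}$ for every odd $i<n$. Obtain $L''$ likewise, using every even $i<n$. Then $W_L=m(L,L',L'')$, which is in $\Wills$ by (W2).

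By (R), $L$ is reachable. Let $R$ be any reachable ranking, with first entry $u_s$. If $R$ begins with $u_s\cdots u_j$ and $j<n$, then it must later enter the set $\{u_{j+1},\dots,u_n\}$. The only victory of an outsider over a member of that set is that of $u_j$ over $u_{j+1}$, so $u_{j+1}$ comes next. Hence $R$ begins with $u_s\cdots u_n$. If $s=1$ then $R=L$, and if $s\ge2$ then $R$ denies a wish, because $L$ is linked.

A regret-free strategy must therefore have outcome $L$ under $W_L$. A vote on a pair not adjacent in $L$ would rank that pair contrary to $L$.
\end{proof}

Now suppose that (a), (b) and (c) all fail, and that some strategy is regret-free. Call a set of alternatives \emph{connected} iff it is connected in the graph that joins comparable alternatives. There are three cases.

\medskip\noindent\emph{Case 1: the set of all alternatives is connected.} Then every perfect ranking is linked. Since (b) fails, the graph joining \emph{incomparable} alternatives has a component $B$ with $|B|\ge3$. An alternative outside $B$ is comparable to every member of $B$, and cannot be better than one and worse than the other of an incomparable pair. So it is better than all of $B$ or worse than all of $B$. Thus $B$ occupies consecutive places in any perfect ranking.

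Fix a perfect ranking, and let $\mathcal{L}$ consist of the perfect rankings obtained from it by re-ordering $B$ in any way that respects $\succ$. The tournaments $W_L$ for $L\in\mathcal{L}$ agree on all pairs outside $B$. So the first pair offered that involves a member of $B$ is the same under all of them. By Lemma~\ref{lem:linked}, this pair $u,v$ is adjacent in every $L\in\mathcal{L}$.

If $u\in B$ and $v\notin B$, then $u$ is either always first or always last within $B$. This contradicts (E), as $u$ is incomparable to some member of $B$. If $u,v\in B$, then some third member of $B$ is incomparable to one of them, which contradicts (S) applied within $B$.

\medskip\noindent\emph{Case 2: the set of all alternatives is not connected, and $n\ge5$.} Since (a) fails, there is a wish $t\succ b$ with $t$ maximal and $b$ minimal. We may choose it so that the set $M$ of the other $n-2$ alternatives is not connected. Indeed, if $M$ is connected for our first choice, then $\{t,b\}$ and $M$ are the two components. Choosing the pair within $M$ instead leaves members of both components.

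Let $\mathcal{L}$ consist of the rankings with $t$ first, $b$ last, and $M$ in any order that respects $\succ$. All of them are perfect and linked. By Lemma~\ref{lem:linked}, the first pair offered is adjacent in all of them, so it is not $t,b$.

If it consists of $t$ or $b$ and some $u\in M$, then $u$ is always first or always last within $M$. By (E), $u$ is comparable to every other member of $M$, so $M$ is connected. If it consists of $u,v\in M$, then by (S) every other member of $M$ is comparable to both. As $|M|\ge3$, again $M$ is connected. Each possibility is a contradiction.

\medskip\noindent\emph{Case 3: the set of all alternatives is not connected, and $n\le4$.} Since (c) fails, some component is not a chain. It has three members, and there is one further alternative $w$. Up to reversing all orders, the wishes are $1\succ2$ and $1\succ3$. The rankings $1w23$, $12w3$ and $1w32$ are linked, and no pair is adjacent in all three. So there is no pair that the strategy can offer first. \qed

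\section{Proof of Theorem~\ref{thm:strategic} (\S\ref{sec:strategic})}\label{app:strategic}

Label the chair's three least favourite alternatives $1\succ2\succ3$. Let every voter put the other $n-3$ alternatives on top, in the chair's order. There are three types of voter, numbering $(I-1)/2$, $(I-1)/2$ and $1$, so that any two types form a majority.

In profile $A$, the types order the last three alternatives as $123$, $231$ and $312$. Thus $1$ beats $2$, $2$ beats $3$, and $3$ beats $1$. In profile $B$, they order them as $132$, $321$ and $213$, so the cycle is reversed.

Call a ranking \emph{serious} iff it begins with the other $n-3$ alternatives in the chair's order, and denote it by its last three entries. Every voter prefers any serious ranking to any that is not. By backward induction, a history compatible with some serious ranking leads to a serious ranking.

Fix a strategy. Starting from the empty history, resolve in the chair's favour each vote that involves one of the top $n-3$ alternatives, until a pair within $\{1,2,3\}$ is first offered, say at history $h$. All six serious rankings are compatible with $h$, and none is compatible with any branch that we passed over. So at both profiles, the sophisticated outcome is the ranking to which $h$ leads.

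Fix either profile. Let $u,v$ be the pair offered at $h$, where $u$ beats $v$. Let $w$ be the third alternative, so that $v$ beats $w$ and $w$ beats $u$.

If $u$ is ranked above $v$, then the serious rankings that remain are $wuv$, $uwv$ and $uvw$. A majority prefers $wuv$ to each of the others, so it survives every comparison in the backward induction, and this branch leads to $wuv$. If $v$ is ranked above $u$, then $vwu$, $vuw$ and $wvu$ remain. A majority prefers $vwu$ to each of the others, so this branch leads to $vwu$. Since $v$ beats $w$, the sophisticated outcome is $vwu$. We obtain the following table.
\begin{center}
\begin{tabular}{c|ccc}
pair offered at $h$ & $1,2$ & $2,3$ & $1,3$\\ \hline
outcome at $A$ & $231$ & $312$ & $123$\\
outcome at $B$ & $132$ & $213$ & $321$
\end{tabular}
\end{center}
Each column is attained by some strategy, since any pair may be offered first. A strategy that does not offer $1,3$ at $h$ suffers regret at $A$, where the chair's ideal was attainable. A strategy that does offer $1,3$ suffers regret at $B$, where $213$ is attainable and is strictly more aligned than $321$. \qed

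\section*{References}
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
\item Ali, S.~N., Bernheim, B.~D., Bloedel, A.~W., and Console Battilana, S. (2023). Who controls the agenda controls the legislature. \emph{American Economic Review}, 113(11). Circulated as `Who controls the agenda controls the polity', arXiv:2212.01263.
\item Curello, G., and Sinander, L. (2023). Agenda-manipulation in ranking. \emph{Review of Economic Studies}, 90(4), 1865--1892. Results are numbered as in arXiv:2001.11341, version of 28 September 2022.
\item Dietrich, F., and List, C. (2007). Judgment aggregation by quota rules: Majority voting generalized. \emph{Journal of Theoretical Politics}, 19(4), 391--424.
\item Doignon, J.-P., and Falmagne, J.-C. (1997). Well-graded families of relations. \emph{Discrete Mathematics}, 173, 35--44.
\item Duddy, C., and Piggins, A. (2012). A measure of distance between judgment sets. \emph{Social Choice and Welfare}, 39, 855--867.
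\item Dwork, C., Kumar, R., Naor, M., and Sivakumar, D. (2001). Rank aggregation methods for the Web. \emph{Proceedings of the 10th International Conference on World Wide Web}, 613--622.
\item Farquharson, R. (1969). \emph{Theory of voting}. Yale University Press.
\item List, C. (2004). A model of path-dependence in decisions over multiple propositions. \emph{American Political Science Review}, 98(3), 495--513.
\item McKelvey, R.~D., and Niemi, R.~G. (1978). A multistage game representation of sophisticated voting for binary procedures. \emph{Journal of Economic Theory}, 18(1), 1--22.
\item Miller, N.~R. (1977). Graph-theoretical approaches to the theory of voting. \emph{American Journal of Political Science}, 21(4), 769--803.
\item Nehring, K., Pivato, M., and Puppe, C. (2014). The Condorcet set: Majority voting over interconnected propositions. \emph{Journal of Economic Theory}, 151, 268--303.
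\item Nehring, K., Pivato, M., and Puppe, C. (2016). Unanimity overruled: Majority voting and the burden of history. \emph{Journal of Theoretical Politics}, 28(4), 552--597.
\item Nehring, K., and Puppe, C. (2007). The structure of strategy-proof social choice, Part~I: General characterization and possibility results on median spaces. \emph{Journal of Economic Theory}, 135(1), 269--305.
\end{list}

\end{document}
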